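# LARGE GROUPS, PROPERTY (τ) AND THE HOMOLOGY GROWTH OF NON-NORMAL SUBGROUPS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper is concerned with the circumstances in which rapid growth of homology forces a finitely presented group $G$ to be *large*, meaning that some finite index subgroup maps onto a non-abelian free group. For a prime $p$, write $d_p(H)=\dim H_1(H;\mathbb F_p)$. Finite index subgroups $G_i$ of $G$ have *linear growth of mod $p$ homology* if $d_p(G_i)/[G:G_i]$ is bounded away from zero. Lackenby [12, Theorem 1.1] proved that if $G\ge G_1\ge G_2\ge\dots$ is such a sequence, then $G$ is large or has Property $(\tau)$ with respect to $\{G_i\}$, provided that

$$\text{each } G_{i+1} \text{ is normal in } G_i \text{, with index a power of } p. \tag{$*$}$$

Our aim is to find out how much of $(*)$ is needed. We will see that the condition on the indices can be dropped, as can the nesting, and that normality can be weakened. However, normality cannot simply be deleted.

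Let $\hat d(H)$ be the largest rank of a finite quotient of $H$, where the rank of a group is the least number of generators. Then $\hat d(H)\ge d_p(H)$ for every $p$. Call a finite index subgroup $H$ *subnormal up to index $m$* if there is a series $G=H_0\ge H_1\ge\dots\ge H_t=H$ in which each $H_{j+1}$ has a subgroup of index at most $m$ that is normal in $H_j$. Subnormal subgroups are the case $m=1$. If every step of the series is either normal or of index at most $c$, we may take $m=c!$. Let $X_H$ be the Schreier coset graph of $H$, and $h(X_H)$ its Cheeger constant. Our first main theorem concerns a single subgroup.

**Theorem 1.1.** *Let $G$ be given by a finite presentation whose relators have total length $\ell$. Let $H$ be a proper finite index subgroup that is subnormal up to index $m$. Then at least one of the following holds:*

*(i) $G$ is large;*

*(ii) $\hat d(H)\le 2m(\ell^2+1)\,h(X_H)\,[G:H]+2+\log_2 m$.*

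Since $G$ has finitely many subgroups of each index, the following is immediate.

**Corollary 1.2.** *Let $G$ be finitely presented, and let $\{G_i\}$ be any collection of finite index subgroups that are subnormal up to a fixed index $m$. Suppose that $\inf_i\hat d(G_i)/[G:G_i]>0$. Then $G$ is large or has Property $(\tau)$ with respect to $\{G_i\}$.*

Theorem 1.1 also applies to sublinear growth, and the product $h(X_H)[G:H]$ has the correct order of magnitude. For example, Baumslag's metabelian group $\mathbb F_p[x,x^{-1},(1+x)^{-1}]\rtimes\mathbb Z^2$ is finitely presented [5]. For $n=p^j-1$, the inverse image $H$ of $n\mathbb Z^2$ has $d_p(H)=n+1$, while $h(X_H)[G:H]=O(n)$.

One would now like to remove $(*)$ altogether. Our second main theorem says that this is impossible, even when the indices are powers of $p$ and the homology is rational.

**Theorem 1.3.** *For every prime $p$, there are a finitely presented group $G$ and subgroups $G\ge G_1\ge G_2\ge\dots$, each with index a power of $p$, such that*

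*(i) $\dim H_1(G_i;\mathbb Q)\ge[G:G_i]$ for all $i$;*

*(ii) $G$ does not have Property $(\tau)$ with respect to $\{G_i\}$;*

*(iii) $G$ is not large.*

For arbitrary nested sequences, the dichotomy is restored when Property $(\tau)$ is replaced by strong ergodicity, which is defined in Section 2. We write $*^k(\mathbb Z/p\mathbb Z)$ for the free product of $k$ copies of $\mathbb Z/p\mathbb Z$.

**Theorem 1.4.** *Let $G$ be finitely presented, and let $\{G_i\}$ be any nested sequence of finite index subgroups with linear growth of mod $p$ homology. Then at least one of the following holds:*

*(i) for each $k$, all but finitely many $G_i$ map onto $*^k(\mathbb Z/p\mathbb Z)$;*

*(ii) $\{G_i\}$ is strongly ergodic.*

When each $G_{i+1}$ is normal in $G_i$, strong ergodicity implies Property $(\tau)$, by [12, Proposition 4.2]. Also, $*^3(\mathbb Z/p\mathbb Z)$ has a non-abelian free normal subgroup of index $p$. So Theorem 1.4 recovers the more detailed conclusion of [12, Theorem 1.1], with no assumption on the indices.

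The closest earlier work, apart from [12], is as follows. Lackenby [13] removed the alternative of Property $(\tau)$ in the case of the derived $p$-series. In [11], he showed that for normal subgroups, linear growth of rank and the failure of Property $(\tau)$ force a finite index subgroup to split. Abért, Jaikin-Zapirain and Nikolov [2] extended this to arbitrary nested sequences by bringing in strong ergodicity, and Abért and Tóth [3] treated sequences that are not nested. These three theorems produce splittings, but not largeness. Theorem 1.4 combines the idea of [2] with the cocycles of [12]. Abért and Elek [1] found strongly ergodic sequences without Property $(\tau)$ in free groups. The difficulty in Theorem 1.3 is to obtain this behaviour, together with linear growth of homology, in a finitely presented group that is not large. Our subgroups $G_i$ have non-trivial intersection, and we do not know whether this can be avoided.

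The paper is arranged as follows. Section 2 contains definitions and two general lemmas. Theorems 1.1 and 1.4 are proved in Sections 3 and 4. In Section 5, we construct an auxiliary group $Q$, and in Section 6 we study its finite quotients. In Section 7, we combine $Q$ with an error-correcting code to prove Theorem 1.3.

## 2. Property (τ) and Property (T)

Fix a finite generating set $S$ for $G$, and use it to form the graphs $X_H$. For a set $D$ of vertices of a finite graph $X$, let $\partial D$ be the set of edges joining $D$ to its complement. For a partition $\mathcal P$ of the vertex set $V(X)$, let $\partial\mathcal P$ be the set of edges joining distinct parts. The Cheeger constant $h(X)$ is the minimum of $|\partial D|/|D|$ over all $D$ with $0<|D|\le|V(X)|/2$.

The group $G$ has *Property $(\tau)$* with respect to $\{G_i\}$ if $\inf_i h(X_{G_i})>0$. A nested sequence $\{G_i\}$ is *strongly ergodic* if, for each $\delta>0$, the ratio $|\partial D|/|D|$ is bounded away from zero over all $i$ and all $D\subset V(X_{G_i})$ with $\delta\le|D|/[G:G_i]\le1/2$. Neither notion depends on $S$.

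We use the following facts about Kazhdan's Property (T), which can be found in [6]. It passes to quotients and to finite index subgroups. A virtually abelian group with Property (T) is finite. In a unitary representation, let $P_X$ denote the orthogonal projection onto the vectors fixed by a subgroup $X$. A group $\Gamma$ with finite generating set $S$ has Property (T) if and only if $\|\eta-P_\Gamma\eta\|\le C\max_{s\in S}\|s\eta-\eta\|$, with $C$ independent of the representation and of $\eta$. Our convention is $[x,y]=xyx^{-1}y^{-1}$.

The first lemma is a standard counting argument; compare [15].

**Lemma 2.1.** *Let $G$ be a finitely generated large group. Given finitely many abelian subgroups of $G$, there is an infinite virtually abelian quotient of $G$ in which they all have finite image.*

*Proof.* Let $\phi$ map a finite index subgroup $G'$ onto a non-abelian free group $F$. The intersections of $G'$ with the conjugates of the given subgroups fall into finitely many $G'$-conjugacy classes. So their non-trivial images in $F$ are conjugates of finitely many cyclic groups $\langle w_1\rangle,\dots,\langle w_t\rangle$.

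Choose a finite index normal subgroup $F'$ of $F$ such that each $w_i$ has order $n_i\ge2t$ in $F/F'$. The $F$-conjugates of the elements $w_i^{n_i}$ form at most $\sum_i[F:F']/n_i\le[F:F']/2$ conjugacy classes of $F'$. The rank of $F'$ exceeds $[F:F']$, so some non-zero $\psi\colon F'\to\mathbb Z$ kills them all. The quotient of $G$ by the normal core of $\ker(\psi\phi)$ is as required. $\square$

Let $\mathbb F$ be a finite field with at least $256$ elements. Call two subgroups $X$ and $Y$ of a group *compatible* if they commute, or if the following holds after possibly interchanging them:

- $Y$ is the image of a homomorphism $y$ defined on $(\mathbb F,+)$;
- every commutator $[x,y(\lambda)]$, with $x\in X$, commutes with $X$ and $Y$;
- the set $\{[x,y(\lambda)]:x\in X\}$ is the same for all $\lambda\ne0$.

The next lemma is an instance of the method of Dymara and Januszkiewicz [8], as developed by Ershov and Jaikin-Zapirain [9].

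**Lemma 2.2.** *Suppose that $\Gamma$ is generated by pairwise compatible finite subgroups $X_1,\dots,X_8$. Then every vector $\eta$ in a unitary representation of $\Gamma$ satisfies*
$$\|\eta-P_\Gamma\eta\|^2\le2\sum_{i=1}^8\|\eta-P_{X_i}\eta\|^2 .$$
*In particular, $\Gamma$ has Property (T).*

*Proof.* Let $X$ and $Y$ be two of the subgroups, and put $T=(1-P_X)+(1-P_Y)$. We claim that $T^2-T\ge-T/16$. The group $\langle X,Y\rangle$ is nilpotent and hence finite, so we may check this in an irreducible representation of it.

If $X$ and $Y$ commute there, then $T^2\ge T$. Otherwise, for each $\lambda\ne0$, some $[x,y(\lambda)]$ acts as a scalar other than $1$, and so $P_X\,y(\lambda)P_X=0$. Hence $P_XP_YP_X=P_X/|\mathbb F|$ and $\|P_XP_Y\|\le1/16$. Therefore $\|P_X+P_Y\|\le17/16$ and $T\ge15/16$, which proves the claim.

Now put $\Delta=\sum_i(1-P_{X_i})$. Summing over all pairs gives $\Delta^2-\Delta\ge-7\Delta/16$. So the non-zero spectrum of $\Delta$ lies above $1/2$. Its kernel consists of the $\Gamma$-fixed vectors. $\square$

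## 3. Cheeger decompositions and finite quotients

Fix a finite presentation of $G$, with generating set $S$ and total relator length $\ell$. Put $\kappa=\ell^2+1$. For a finite index subgroup $J$, let $K_J$ be the corresponding cover of the presentation 2-complex. Its 1-skeleton is $X_J$.

As in [11] and [12], a partition $\mathcal P$ of the vertices gives a decomposition $K_J=K_{\mathcal P}\cup Z_{\mathcal P}$. Here $K_{\mathcal P}$ is the union of the closed cells whose vertices lie in a single part, and $Z_{\mathcal P}$ is the union of the remaining closed cells. Each 2-cell of $Z_{\mathcal P}$ runs over an edge of $\partial\mathcal P$. At most $\ell$ 2-cells run over any edge, and each has at most $\ell$ edges. So $Z_{\mathcal P}$ has at most $\kappa|\partial\mathcal P|$ edges.

Call a set of vertices of $X_J$ *full* if the subgraph that it induces has a component whose fundamental group maps onto every finite quotient of $J$. A set containing a full set is full. Covering transformations preserve fullness. The inverse image of a full set in a connected finite cover is full, because a profinitely dense subgroup of $J$ meets each finite index subgroup $J'$ in a profinitely dense subgroup of $J'$. Define
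$$\gamma(J)=\sup\left\{\frac{\hat d(J')-2}{[G:J']}:\ J'\text{ has finite index in }J\right\}.$$

**Proposition 3.1.** *Suppose that $G$ is not large. If $\mathcal P$ is a partition of $V(X_J)$ with $\kappa|\partial\mathcal P|<\gamma(J)[G:J]$, then exactly one of its parts is full.*

*Proof.* Put $b=\kappa|\partial\mathcal P|$, and choose $J'\le J$ with $\hat d(J')>b[J:J']+2$. Let $\Lambda$ be any finite quotient of $J$ in which the image $\Lambda'$ of $J'$ has rank $\hat d(J')$. Such quotients are cofinal among all finite quotients of $J$.

No normal subgroup $\Lambda_0$ of $\Lambda$ with rank at most $b$ has cyclic or dihedral quotient. For otherwise, $\Lambda'\cap\Lambda_0$ would have rank at most $b[J:J']$, and $\Lambda'$ would have rank at most $b[J:J']+2$. In particular, $\Lambda$ has rank more than $b$.

Apply van Kampen's theorem to $K_{\mathcal P}\cup Z_{\mathcal P}$. Replace the fundamental group of each component of $K_{\mathcal P}$, of $Z_{\mathcal P}$ and of their intersection by its image in $\Lambda$. We obtain a finite graph of finite groups, whose fundamental group $\pi$ fits into surjections $J\to\pi\to\Lambda$. The second map is injective on vertex groups. The edge groups, and the vertex groups coming from $Z_{\mathcal P}$, have rank at most $b$.

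Now $\pi$ is virtually free and is not large. If it were infinite, it would preserve a line in the Bass–Serre tree. The stabiliser of an edge of this line would be normal, with infinite cyclic or infinite dihedral quotient. Its image in $\Lambda$ would be a subgroup $\Lambda_0$ of the kind excluded above.

So $\pi$ is finite, and fixes a vertex of the tree. Hence $\pi=\Lambda$. As its rank exceeds $b$, it fixes no edge, and the fixed vertex does not come from $Z_{\mathcal P}$. Thus exactly one component of $K_{\mathcal P}$ has fundamental group mapping onto $\Lambda$. By uniqueness, this component does not change when $\Lambda$ is replaced by a larger quotient. The part containing it is the only full one. $\square$

*Proof of Theorem 1.1.* Suppose that $G$ is not large. Let $G=H_0\ge\dots\ge H_t=H$ be the given series, and let $N_j$ be a normal subgroup of $H_j$ with index at most $m$ in $H_{j+1}$. Put
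$$\epsilon=\frac{\hat d(H)-2-\log_2m}{2\kappa m[G:H]}.$$
We must show that $h(X_H)\ge\epsilon$, and may assume that $\epsilon>0$.

Let $J$ be any $H_j$ or $N_j$. Then $H\cap J$ has index at most $m$ in $H$, so $\hat d(H\cap J)\ge\hat d(H)-\log_2m$. Hence $\gamma(J)\ge2\kappa\epsilon$, and Proposition 3.1 applies to every partition of $V(X_J)$ with $|\partial\mathcal P|<2\epsilon[G:J]$.

Write $f(D)=|\partial D|-\epsilon|D|$. We will prove the following for $J=H_0,N_0,H_1,N_1,\dots,H_t$ in turn:
$$\text{every } D\subset V(X_J)\text{ with } f(D)<0\text{ is full.}\tag{3.1}$$
This is clear for $H_0=G$, whose graph has a single vertex.

Suppose that (3.1) holds for $H_j$ and fails for $N_j$. Among the sets in $X_{N_j}$ that are not full, choose $D$ to minimise $f$, and subject to this to be as large as possible. Then $f(D)<0$, so $|\partial D|<\epsilon[G:N_j]$. Let $g\in H_j/N_j$ be a covering transformation.

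The partition generated by $D$ and $gD$ has a full part. Since neither $D$ nor $gD$ is full, this part is the complement of $D\cup gD$. Applying Proposition 3.1 to $D\cup gD$ and its complement, we see that $D\cup gD$ is not full. Nor is $D\cap gD$. Counting edges gives
$$f(D\cup gD)+f(D\cap gD)\le f(D)+f(gD).$$
So $D\cup gD$ also minimises $f$, and hence $gD=D$. As $g$ was arbitrary, $D$ is the inverse image of a set $D'$ in $X_{H_j}$ with $f(D')<0$. Then $D'$ is full, and so is $D$, which is a contradiction.

Next, suppose that (3.1) holds for $N_j$, and let $D$ be a set in $X_{H_{j+1}}$ with $f(D)<0$. Its inverse image in $X_{N_j}$ is full. By Proposition 3.1, the complement of this inverse image is not full. So the complement of $D$ is not full, and therefore $D$ is. This completes the induction.

Finally, if $h(X_H)<\epsilon$, then $f$ is negative on both some set $D$ in $X_H$ and its complement. Both are full by (3.1), which contradicts Proposition 3.1. $\square$

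## 4. Cocycles and strong ergodicity

*Proof of Theorem 1.4.* Write $X_i=X_{G_i}$ and $n_i=[G:G_i]$. Suppose that the sequence is not strongly ergodic. Then there are $\delta>0$ and sets $D\subset V(X_i)$ with $\delta\le|D|/n_i\le1/2$ and with $|\partial D|/n_i$ arbitrarily small. By taking inverse images, we may increase $i$ at will.

Fix $j$ and a partition of $V(X_j)$. The proportions of $D$ in the fibres of $X_i\to X_j$ over two adjacent vertices differ by at most $n_j|\partial D|/n_i$. Since $X_j$ is connected, we may arrange that all these proportions lie in $[\delta/2,1-\delta/2]$. Pull the partition back to $X_i$ and refine it using $D$. This multiplies the relative size of the largest part by at most $1-\delta/2$, and increases the relative size of the boundary as little as we please. By iterating, we find, for any $\eta>0$ and all large $i$, a partition $\mathcal P$ of $V(X_i)$ in which $\partial\mathcal P$ and every part have size at most $\eta n_i$.

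Choose $\eta$ with $(\kappa+k|S|)\eta<\inf_i d_p(G_i)/n_i$. Consider the mod $p$ cellular 1-cocycles on $K_{G_i}$ that vanish on $Z_{\mathcal P}$. Their classes span a space of dimension more than $k|S|\eta n_i$. Each of them is a sum of such cocycles supported within single parts, and those supported within any one part form a space of dimension at most $|S|\eta n_i$. By selecting from $k$ different parts, we obtain cocycles $c_1,\dots,c_k$ with two properties: their classes are linearly independent, and no edge or 2-cell meets the supports of two of them. Among all $k$-tuples with these properties, take one with the smallest total support.

We claim that $X_i$ stays connected when the edges in these supports are deleted. If not, let $b\ne0$ be the coboundary of the characteristic function of a component. The restriction $b_j$ of $b$ to the support of $c_j$ is a cocycle, and $b=\sum_j b_j$. If $b_j/c_j$ took two values $\alpha\ne\beta$ on this support, then $b_j-\alpha c_j$ and $b_j-\beta c_j$ would have smaller supports. Their span contains $c_j$, so one of them could replace $c_j$. Thus each $b_j$ is a multiple of $c_j$. This contradicts the independence of the classes, and proves the claim.

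Label each oriented edge in the support of $c_j$ by its value, regarded as an element of the $j$th factor of $*^k(\mathbb Z/p\mathbb Z)$. The boundary of every 2-cell reads the identity, so we obtain a homomorphism $G_i\to *^k(\mathbb Z/p\mathbb Z)$. It is onto, because some maximal tree of $X_i$ avoids all the supports. $\square$

## 5. A finitely presented group and its finite actions

The rest of the paper is devoted to Theorem 1.3. We will construct a group $Q$ with two distinguished elements $s_1'$ and $s_2'$. It will have a nested sequence of subgroups without Property $(\tau)$, on whose cosets $s'_1$ and $s'_2$ have small support. Nevertheless, $Q$ will have a uniform spectral gap on the vectors fixed by $s_1'$ and $s_2'$. In Section 7, the small support will give homology, and the spectral gap will rule out largeness.

Let $\mathbb F$ be the field of order $p^8$, let $r=|\mathbb F|-1$, and let $\theta$ generate $\mathbb F^\times$. All algebras are associative unital $\mathbb F$-algebras.

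The Steinberg group $\mathrm{St}_n(R)$ has generators $x_{ij}(\rho)$, for $i\ne j$ and $\rho\in R$. These are additive in $\rho$, and satisfy $[x_{ij}(\rho),x_{jk}(\sigma)]=x_{ik}(\rho\sigma)$ for $i\neq k$, and $[x_{ij}(\rho),x_{kl}(\sigma)]=1$ for $j\ne k$, $i\ne l$. We need two theorems about it.

- If $R$ is a finitely presented ring and $n\ge4$, then $\mathrm{St}_n(R)$ is finitely presented (Krstić and McCool [10]).
- If $R$ is a finitely generated ring and $n\ge3$, then $\mathrm{St}_n(R)$ has Property (T) (Ershov and Jaikin-Zapirain [9]).

Let $\mathrm{Aff}(R)=R^6\rtimes\mathrm{St}_6(R)$. Let $y_i(\rho)\in R^6$ have $\rho$ in the $i$th place and zeros elsewhere, so that $[x_{ij}(\rho),y_j(\sigma)]=y_i(\rho\sigma)$.

**Lemma 5.1.** *If $R$ is a finitely presented algebra, then $\mathrm{Aff}(R)$ is finitely presented and has Property (T).*

*Proof.* Adjoin to $\mathrm{St}_6(R)$ commuting generators $y_1,\dots,y_6$ with $[x_{ij}(1),y_j]=y_i$. Require also that $y_i$ commutes with $x_{jk}(\rho)$ when $k\ne i$ and $\rho$ lies in a finite set of ring generators containing $1$. The Steinberg relations extend this to all $\rho$.

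For distinct $i,j,k$, conjugate $y_j$ by both sides of
$$x_{ik}(\rho)\,x_{kj}(\sigma)=x_{ij}(\rho\sigma)\,x_{kj}(\sigma)\,x_{ik}(\rho).\tag{5.1}$$
When $\sigma=1$, this gives $[x_{ik}(\rho),y_k]=[x_{ij}(\rho),y_j]$. Call this element $y_i(\rho)$. By choosing $j$ suitably, we see that it commutes with every $y_m$, and with every $x_{km}(\sigma)$ with $m\ne i$. So it commutes with every $y_k(\sigma)$, and it is additive in $\rho$. For general $\sigma$, conjugating $y_j$ by (5.1) now gives $[x_{ik}(\rho),y_k(\sigma)]=y_i(\rho\sigma)$. Hence we have presented $\mathrm{Aff}(R)$.

The group $\mathrm{St}_6$ of the triangular ring $\left(\begin{smallmatrix}R&R\\0&\mathbb F\end{smallmatrix}\right)$ maps onto $M_6(R)\rtimes(\mathrm{St}_6(R)\times\mathrm{SL}_6(\mathbb F))$. This has a finite index subgroup mapping onto $\mathrm{Aff}(R)$, which therefore has Property (T). $\square$

Call $b$ a *pseudo-inverse* of $a$ if $ab=ba$, $a^2b=a$ and $ab^2=b$. In a field, this says that $b=a^{-1}$ or $a=b=0$. In a finite ring, $b$ is a positive power of $a$, since $a$ and $b$ are mutually inverse in a finite group with identity $ab$.

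**Two algebras.** From now on, $R$ is the algebra generated by commuting elements $t^{\pm1},z,a_1,a_2,b_1,b_2,c_1,c_2,c_3$, and by a commuting pair of units $u_1,u_2$, with the following relations for $j=1,2$:

- (R1) $t$ and $z$ are central, $u_j$ commutes with $a_{3-j}$ and $c_{3-j}$, and $u_1u_2^{-1}$ commutes with $c_3$;
- (R2) $b_j$ is a pseudo-inverse of $a_j-1$, and $c_j^r=1$;
- (R3) $u_ja_ju_j^{-1}=ta_j$ and $u_jc_ju_j^{-1}=c_j\big(\theta+(1-\theta)(a_j-1)b_j\big)$;
- (R4) $(c_3-c_1c_2)(c_3-\theta c_1c_2)=0$.

One may think of $c_j$ as a counter that advances whenever the clock $a_j$ reads $1$. For $n=(n_1,n_2)\in\mathbb Z^2$, write $u^n=u_1^{n_1}u_2^{n_2}$. Put
$$e=1-\big(1-(c_1-1)^r\big)\big(1-(c_2-1)^r\big),\qquad f_j=e\,u_j\,e\,u_j^{-1}.$$
Thus $e$ is the idempotent that vanishes exactly where $c_1=c_2=1$.

Let $\mathcal G$ be the set of seven symbols $1,g_0^{\pm1},g_1^{\pm1},g_2^{\pm1}$. Let $A$ be the algebra generated by elements $d_g$ $(g\in\mathcal G)$ and $d^+$, subject only to $d^+$ being a pseudo-inverse of $d_1$. Let $A_1$ be the $\mathbb F$-span of the $d_g$. Write $\mathrm{St}(A)$ for the Steinberg group on the index set $\{1,2,4,5,6\}$, with generators $x'_{ij}(\alpha)$. Let $U$ be the finite group $x'_{12}(A_1)$.

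**The group.** Let $L\cong\mathbb Z^2$ have basis $s_1,s_2$, and write $s^n=s_1^{n_1}s_2^{n_2}$. Define $Q$ to be the quotient of $\mathrm{Aff}(R)*\mathrm{St}(A)*L$ by the following relations:

- (Q1) $x'_{ij}(\lambda)=x_{ij}(\lambda)$ for $\lambda\in\mathbb F$;
- (Q2) $L$ commutes with $\mathrm{St}_6(R)$ and $\mathrm{St}(A)$;
- (Q3) $y_i(1-e)=1$ and $s_j\,y_i(f_j)\,s_j^{-1}=y_i(f_ju_j)$, for all $i$ and for $j=1,2$;
- (Q4) $U$ commutes with the subgroup generated by the $x_{ij}(R)$ and $y_i(R)$ with $i,j\in\{4,5,6\}$;
- (Q5) for $i\in\mathbb Z/6\mathbb Z$, $\alpha\in A_1$ and $\lambda\in\mathbb F$, the element $[x'_{12}(\alpha),x_{i,i+1}(\lambda)]$ commutes with $U$ and $x_{i,i+1}(\mathbb F)$, and equals $[x'_{12}(\lambda\alpha),x_{i,i+1}(1)]$.

All the subgroups occurring here are finitely generated, so $Q$ is finitely presented. Let $\Gamma_0\le Q$ be generated by $\mathrm{St}_6(R)$ and $\mathrm{St}(A)$. Let $\Gamma_1$ be generated by $\mathrm{Aff}(R)$ and $\mathrm{St}(A)$. The subgroup $U$ and the relations (Q5) are modelled on the groups of tame automorphisms studied by Caprace and Kassabov [7] and by Bartholdi and Kassabov [4].

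**Finite actions.** Let $k$ be coprime to $p$, and let $F$ be a finite extension of $\mathbb F$ containing an element of multiplicative order $k$. Let $M$ be the algebra of matrices over $F$ with rows and columns indexed by $(\mathbb Z/rk\mathbb Z)^2$.

Map $R$ to $M$ as follows. Send $t$ to a scalar of order $k$, and $z$ to a generator of $F^\times$. Send $a_j$, $c_j$ $(j=1,2)$ and $c_3$ to the diagonal matrices whose entries at $n$ are
$$t^{n_j+1},\qquad\theta^{\lfloor n_j/k\rfloor},\qquad\theta^{\lfloor(n_1+n_2)/k\rfloor}.$$
Send $b_j$ to the diagonal pseudo-inverse of $a_j-1$. Send $u_j$ to the permutation matrix whose conjugation action replaces $n_j$ by $n_j+1$. Then (R1)–(R4) hold. The map is onto, since these diagonal matrices separate the indices and the $u_j$ permute the indices transitively. The image of $e$ is diagonal, with entry $0$ on the square $T=\{0,\dots,k-1\}^2$ and $1$ elsewhere.

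Interpret the symbols in $\mathcal G$ as invertible linear maps of $M$. The map $g_0$ replaces row $n$ by row $n+(1,1)$. For $j=1,2$, the map $g_j$ multiplies row $n$ on the right by $u_j^{n_j}$. These maps commute with right multiplication by $u_1$ and $u_2$, and
$$[g_0,g_j](v)=vu_j\qquad(v\in M).\tag{5.2}$$
Write $\odot$ for the entrywise product on $M$, and $v^+$ for the entrywise pseudo-inverse of $v$.

We let $Q$ act on the set $Y=M^6$ of tuples $(v_1,\dots,v_6)$ as follows.

- $x_{ij}(\rho)$ adds $\rho v_j$ to $v_i$, and $y_i(\rho)$ adds $\rho e$ to $v_i$.
- $s_j$ multiplies every coordinate on the right by $u_j$.
- $x'_{ij}(\alpha)$ adds $\alpha(v_j)$ to $v_i$. Here $A$ acts on $M$ by $d_g(v)=v_3\odot g(v)$ and $d^+(v)=v_3^+\odot v$.

The last rule defines an action of $\mathrm{St}(A)$, because it never changes $v_3$. Relations (Q1), (Q2) and (Q4) are clear. In the second relation of (Q3), both sides add $eu_je$ to $v_i$.

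For (Q5), note that $x'_{12}(\alpha)$ adds $v_3\odot g(v_2)$ to $v_1$, where $g$ is a linear map depending linearly on $\alpha$. The commutator is trivial for $i=1,4,5$. For $i=2$, it adds $\lambda v_3\odot g(v_3)$ to $v_1$. For $i=3$, it adds $\lambda v_4\odot g(v_2)$ to $v_1$. For $i=6$, it adds $-\lambda v_3\odot g(v_2)$ to $v_6$. In each case, (Q5) holds.

**Proposition 5.2.** *There are elements $s'_j\in\Gamma_0s_j$ $(j=1,2)$ and subgroups $Q\ge Q_1\ge Q_2\ge\dots$, each with index a power of $p$, such that*

*(i) each $s'_j$ moves at most $1/12$ of the points of $Q/Q_i$, for every $i$;*

*(ii) $Q$ does not have Property $(\tau)$ with respect to $\{Q_i\}$.*

*Proof.* Call a point of $Y$ *generic* if none of its six matrices has a zero entry. The proportion of points that are not generic is at most $6(rk)^4/|F|$.

When $v_3$ has no zero entry, $d^+d_g$ acts on $M$ as $g$. By Whitehead's identity, $\mathrm{diag}(g,g^{-1})$ is a product of six elementary matrices with off-diagonal entries among $\pm1,\pm g^{\pm1}$. Moreover,
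$$[\mathrm{diag}(g_0,g_0^{-1},1),\mathrm{diag}(g_j,1,g_j^{-1})]=\mathrm{diag}([g_0,g_j],1,1).$$
So, by (5.2), some element of $\mathrm{St}(A)$, independent of $k$ and $F$, acts on generic points by replacing $v_1$ with $v_1u_j$. The elements $x_{ij}(\mathbb F)$ generate a group that induces every even permutation of the coordinates. Multiplying six suitable conjugates, we obtain an element of $\Gamma_0$ that agrees with $s_j$ on all generic points. Thus there is $s'_j\in\Gamma_0s_j$, independent of $k$ and $F$, that fixes every generic point.

Next, let $B_n\subset Y$ be the set where column $n$ of all six matrices is zero. It has size $\beta|Y|$, where $\beta=|F|^{-6r^2k^2}$, and two distinct such sets meet in $\beta^2|Y|$ points. If $n\in T$, then column $n$ of $e$ is zero, so $\mathrm{Aff}(R)$ preserves $B_n$. So does $\mathrm{St}(A)$, since $d_g(v)$ and $d^+(v)$ vanish wherever $v_3$ does. The group $L$ permutes the sets $B_n$ by translating $n$.

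Put $B=\bigcup_{n\in T}B_n$. As $k^2\beta\le1/2$, we have $k^2\beta|Y|/2\le|B|\le|Y|/2$. Generate $Q$ by $s_1$, $s_2$ and generators of $\Gamma_1$. Then $|\partial B|\le4k\beta|Y|$, and hence $|\partial B|/|B|\le8/k$.

Now choose $k_1<k_2<\dots$ and fields $F_i$ with $\sum_i6(rk_i)^4/|F_i|\le1/12$. Let $M_i$ and $Y_i$ be the resulting algebras and sets. Let $Q_i$ be the stabiliser of $0$ in $Y_1\times\dots\times Y_i$.

The $M_i$ are pairwise non-isomorphic simple algebras, so $R$ maps onto $M_1\times\dots\times M_i$. The element $s^ny_j(\rho)s^{-n}$ translates the $j$th coordinate by $\rho eu^n$. These translation vectors span a left ideal containing every $u^{-n}eu^n$, and this ideal is the whole product. So $Q$ is transitive on $Y_1\times\dots\times Y_i$, and $[Q:Q_i]$ is a power of $p$. Statement (i) follows from the choice of the fields. Statement (ii) follows by taking the inverse image of $B\subset Y_i$. $\square$

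## 6. Finite quotients and a spectral gap

The purpose of this section is to prove the following.

**Proposition 6.1.** *(i) Every virtually abelian quotient of $Q$ in which $L$ has finite image is finite.*

*(ii) There are elements $\sigma_1,\dots,\sigma_N$ of $Q$, with $N$ even, that have the following property. In any unitary representation of a finite quotient of $Q$, if $\xi$ is fixed by $s_1'$ and $s_2'$ and is orthogonal to the $Q$-fixed vectors, then*
$$\Big|\frac1N\sum_{j=1}^N\langle\sigma_j\xi,\xi\rangle\Big|\le\frac18\|\xi\|^2 .$$

We first show that $e$ is mostly equal to $1$ in every finite quotient $\bar R$ of $R$, apart from pieces on which all its translates vanish. Let $C$ be the commutative subalgebra of $\bar R$ generated by $t,a_1,a_2,c_1,c_2$. It contains $e$. By finiteness, it also contains $b_1$ and $b_2$. So it is normalised by $u_1$ and $u_2$, by (R1) and (R3). For a primitive idempotent $\omega$ of $C$, put
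$$\Omega(\omega)=\{n\in\mathbb Z^2:\ \omega\,u^neu^{-n}=\omega\}.$$

**Lemma 6.2.** *If $\Omega(\omega)$ is non-empty, then it is a connected periodic subset of the square grid, with density at least $1-r^{-2}$.*

*Proof.* Choose a homomorphism $\chi$ from the commutative algebra $C[c_3]$ to a field, with $\chi(\omega)=1$. For $j=1,2$ and $m\in\mathbb Z$, put $\chi_j(m)=\chi(u_j^mc_ju_j^{-m})$. This lies in $\mathbb F^\times$, by (R2). Since $\omega$ is primitive, $n$ lies outside $\Omega(\omega)$ exactly when $\chi_1(n_1)=\chi_2(n_2)=1$.

Let $k$ be the order of $\chi(t)$. By (R3), the ratio $\chi_j(m+1)/\chi_j(m)$ is $\theta$ if $\chi(t)^m\chi(a_j)=1$, and is $1$ otherwise. So $\chi_j$ is either constant, or is multiplied by $\theta$ once in every $k$ steps.

Conjugating (R4) by powers of $u_1u_2^{-1}$ shows that $\chi_1(m)\chi_2(-m)$ takes at most two values. As $\theta$ has order more than two, the same alternative holds for $\chi_1$ and $\chi_2$. If both are constant, then $\Omega(\omega)$ is empty or is $\mathbb Z^2$. Otherwise, its complement is a translate of $\{0,\dots,k-1\}^2+rk\mathbb Z^2$. $\square$

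*Proof of Proposition 6.1.* Let $\bar Q$ be a virtually abelian quotient of $Q$ in which $L$ has finite image. We work in $\bar Q$, and keep the same names for elements and subgroups.

By Property (T), the images of $\mathrm{Aff}(R)$ and $\mathrm{St}(A)$ are finite. The elements $\rho$ with $x_{ij}(\rho)=1$ for all $i,j$ therefore form a two-sided ideal of finite index. So $x_{ij}(\rho)$ and $y_i(\rho)$ depend only on the image of $\rho$ in a finite quotient $\bar R$. Similarly, $x'_{ij}(\alpha)$ depends only on the image of $\alpha$ in a finite quotient $\bar A$ of $A$.

We begin with the translations. By (Q2) and (Q3), on taking commutators with the elements $x_{ij}(\rho)$, we have
$$y_i(\rho)=y_i(\rho e),\qquad s_j\,y_i(\rho f_j)\,s_j^{-1}=y_i(\rho f_ju_j)\qquad(\rho\in\bar R).$$
By the first identity, $y_i(R)$ is generated by the elements $y_i(\rho)$ with $\rho\in\bar R\omega$, where $\omega$ runs over the primitive idempotents of $C$ with $0\in\Omega(\omega)$. Fix such $\rho$ and $\omega$. If $n$ and its successor in the $j$th direction both lie in $\Omega(\omega)$, then $\rho u^nf_j=\rho u^n$. So the second identity gives $s_j\,y_i(\rho u^n)\,s_j^{-1}=y_i(\rho u^nu_j)$. Since $\Omega(\omega)$ is connected, it follows that
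$$y_i(\rho)=s^{-n}\,y_i(\rho u^n)\,s^n\qquad\text{for all } n\in\Omega(\omega).$$
Let $W_i$ be the subgroup generated by the $L$-conjugates of $y_i(R)$. We have proved the following.

(†) *$W_i$ is generated by elements each of which lies in $s^{-n}y_i(R)s^n$ for a periodic set of $n$ with density at least $1-r^{-2}$.*

Any two sets of this density intersect. So any two of these generators, for equal or different $i$, lie in a common conjugate of the abelian group $R^6$. Hence $W_1,\dots,W_6$ generate a finite abelian group.

Now consider the seven finite subgroups
$$x_{12}(\mathbb F),\ \ x_{23}(\mathbb F),\ \ x_{34}(\mathbb F),\ \ x_{45}(R),\ \ x_{56}(\mathbb F),\ \ x_{61}(\mathbb F),\ \ U.\tag{6.1}$$
They are pairwise compatible, by the Steinberg relations, (Q4) and (Q5). The group that they generate contains every $x_{ij}(R)$. By (Q1), it also contains $x'_{ij}(\alpha)$ for all $\alpha$ in the subalgebra generated by the $d_g$. This subalgebra is the whole of $\bar A$, because $d^+$ is a power of $d_1$ there. So the subgroups (6.1) generate $\Gamma_0$.

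Each of $y_4(R)$ and $W_4$ is compatible with all seven. Indeed, by (Q2) and (Q4), they commute with all except $x_{34}(\mathbb F)$. For every $\lambda\ne0$, taking commutators with $x_{34}(\lambda)$ maps them onto $y_3(R)$ and $W_3$ respectively, and these commute with $W_4$ and $x_{34}(\mathbb F)$.

Adding $y_4(R)$ to (6.1) gives a generating family for $\Gamma_1$. Adding $W_4$ instead gives a group $\Gamma_2\ge\Gamma_1$ that is normalised by $L$, so that $\bar Q=\Gamma_2L$. Lemma 2.2 applies to both families. In particular, $\Gamma_2$ has Property (T) and so is finite. This proves (i).

For (ii), let $\bar Q$ be any finite quotient of $Q$. It suffices to consider representations of $\bar Q$ without non-zero fixed vectors. Let $\Theta$ be the projection $P_{y_4(R)}-P_{W_4}$. A non-trivial character of $W_4$ is non-trivial on one of the generators in (†). So it is trivial on $s^{-n}y_4(R)s^n$ for a set of $n$ with density at most $r^{-2}$. Hence the average of the $L$-conjugates of $\Theta$ has norm at most $r^{-2}$, and
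$$\|P_L\Theta\|^2=\|P_L\Theta P_L\|\le r^{-2}.$$

Let $\zeta$ be fixed by $\Gamma_1$, and put $\eta=P_L\zeta$. Then $\eta$ is fixed by $\Gamma_0$. The vector $P_{\Gamma_2}\eta$ is fixed by $\bar Q$, and so is zero. As $P_L$ commutes with $P_{W_4}$, Lemma 2.2 for $\Gamma_2$ gives
$$\|\eta\|^2\le2\|\eta-P_{W_4}\eta\|^2=2\|P_L\Theta\zeta\|^2\le2r^{-2}\|\zeta\|^2 .$$
Thus $\|P_{\Gamma_1}P_L\|^2\le2r^{-2}$.

Let $\xi$ be fixed by $s'_1$ and $s'_2$. Since $s'_j\in\Gamma_0s_j$ and $L$ commutes with $\Gamma_0$, the vector $P_{\Gamma_0}\xi$ is fixed by $L$. Therefore
$$\|P_{\Gamma_1}\xi\|^2=\|P_{\Gamma_1}P_LP_{\Gamma_0}\xi\|^2\le2r^{-2}\|\xi\|^2\le\tfrac1{16}\|\xi\|^2 .\tag{6.2}$$

Finally, let $\Sigma\subset Q$ be a finite symmetric set consisting of the identity and generators of $\mathrm{Aff}(R)$ and $\mathrm{St}(A)$. Each of the eight subgroups generating $\Gamma_1$ lies in the image of one of these two groups, and both have Property (T). So Lemma 2.2 gives
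$$\|\eta-P_{\Gamma_1}\eta\|\le C'\max_{\sigma\in\Sigma}\|\sigma\eta-\eta\|$$
for every vector $\eta$, with $C'$ independent of $\bar Q$ and of the representation. Hence the powers of $|\Sigma|^{-1}\sum_{\sigma\in\Sigma}\sigma$ converge to $P_{\Gamma_1}$ at a uniform rate.

Let $\sigma_1,\dots,\sigma_N$ list, twice each, all words in $\Sigma$ of a sufficiently large fixed length. Then $\|N^{-1}\sum_j\sigma_j-P_{\Gamma_1}\|\le1/16$ in all these representations. Together with (6.2), this proves (ii). $\square$

## 7. Error-correcting codes and the proof of Theorem 1.3

We now enlarge $Q$ so that the cohomology of its finite index subgroups contains codes of the kind introduced by Tanner [17]. The proof that the resulting group is not large is an operator version of the distance estimate for expander codes, due to Sipser and Spielman [16].

Take $\sigma_1,\dots,\sigma_N$ from Proposition 6.1. Put $\sigma_{-j}=\sigma_j^{-1}$ and $I=\{\pm1,\dots,\pm N\}$. Let $\mu$ be a root of unity of prime order more than $2N$. Let $\mathcal O=\mathbb Z[\mu]$, and let $a\ge4$ be its rank as an abelian group.

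The difference between any two distinct numbers of the form $(1-\mu^m)/(1-\mu)$ is a unit of $\mathcal O$. Choose distinct such numbers $\nu_j$ $(j\in I)$, and put
$$E=\mathcal O^{3N/2},\qquad w_j=(1,\nu_j,\dots,\nu_j^{3N/2-1})\in E,\qquad E_j=\mathcal Ow_j .$$
By the Vandermonde determinant, any $3N/2$ of the $2N$ subgroups $E_j$ generate $E$. So, as for a Reed–Solomon code, every non-trivial character of $E$ is non-trivial on at least a quarter of the $E_j$.

Define $G$ to be the quotient of $Q*E$ by the following relations, for $1\le j\le N$:

- (G1) $\sigma_j(\alpha w_j)\sigma_j^{-1}=\alpha w_{-j}$ for $\alpha\in\mathcal O$;
- (G2) $E$ commutes with $\sigma_jE\sigma_j^{-1}$;
- (G3) $E$ commutes with $s'_1$ and $s'_2$.

Then $G$ is finitely presented, and (G1) and (G2) hold for all $j\in I$. Killing $E$ gives a retraction $G\to Q$. Let $G_i$ be the inverse image of $Q_i$.

*Proof of Theorem 1.3.* By Proposition 5.2, the $G_i$ are nested, have index a power of $p$, and satisfy (ii).

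To prove (i), let $n_i=[G:G_i]$, and let $\mathcal V$ be the rational permutation module on $Q/Q_i$. By Shapiro's lemma, $H^1(G_i;\mathbb Q)\cong H^1(G;\mathcal V)$. A homomorphism $\phi\colon E\to\mathcal V$ extends to a cocycle on $G$ vanishing on $Q$ exactly when it respects (G1)–(G3) in $\mathcal V\rtimes Q$.

The space of all $\phi$ has dimension $\frac32Nan_i$. Relation (G1) imposes at most $Nan_i$ linear conditions, and (G2) imposes none. By Proposition 5.2, the fixed space of each $s'_j$ has codimension at most $n_i/12$ in $\mathcal V$. So (G3) imposes at most $\frac14Nan_i$ conditions. The solutions therefore form a space of dimension at least $\frac14Nan_i\ge n_i$. No non-zero solution gives a coboundary, because $E$ acts trivially on $\mathcal V$. This proves (i).

To prove (iii), let $\bar G$ be a virtually abelian quotient of $G$ in which $L$ and $E$ have finite image. By Lemma 2.1, it suffices to show that $\bar G$ is finite. By Proposition 6.1(i), the image $\bar Q$ of $Q$ is finite.

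Take a unitary representation of $\bar G$ on a Hilbert space $\mathcal H$. Put $\Pi=1-P_E$, and for $q\in\bar Q$ put $\Pi_q=q\Pi q^{-1}$. Let $\Delta$ be the average of the $\Pi_q$.

By (G2), the projections $\Pi$ and $\Pi_{\sigma_j}$ commute. By (G1), $E_{-j}$ lies in both $E$ and $\sigma_jE\sigma_j^{-1}$. Hence $\Pi\,\Pi_{\sigma_j}\ge1-P_{E_{-j}}$. Decomposing $\mathcal H$ according to the characters of $E$, we obtain
$$\frac1{2N}\sum_{j\in I}\Pi\,\Pi_{\sigma_j}\ \ge\ \frac1{2N}\sum_{j\in I}(1-P_{E_j})\ \ge\ \frac14\Pi.\tag{7.1}$$

Let $\bar Q$ act by right translation on the space of functions $\bar Q\to\mathcal H$, with the norm given by the uniform probability measure. For $\xi\in\mathcal H$, define $f(q)=\Pi_q\xi$. Then $\|f\|^2=\langle\Delta\xi,\xi\rangle$, and the mean value of $f$ is $\Delta\xi$. By (G3), $f$ is fixed by $s_1'$ and $s_2'$. We have
$$\frac14\|f\|^2\ \le\ \frac1{2N}\sum_{j\in I}\langle\sigma_jf,f\rangle\ \le\ \|\Delta\xi\|^2+\frac18\|f\|^2 .$$
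The first inequality is obtained by conjugating (7.1) by $q$ and averaging. The second is Proposition 6.1(ii), applied to $f$ minus its mean value. Therefore $\Delta^2\ge\Delta/8$.

The kernel of $\Delta$ consists of the vectors fixed by every $\bar Q$-conjugate of $E$. If $\xi$ is fixed by $\bar Q$, then its projection to this kernel is $P_{\bar G}\xi$. So
$$\|\xi-P_{\bar G}\xi\|^2\le8\langle\Delta\xi,\xi\rangle=8\|\xi-P_E\xi\|^2 .$$
Since $\bar Q$ and the image of $E$ are finite, it follows that $\bar G$ has Property (T). As it is virtually abelian, it is finite. $\square$

We end by noting that the group in Theorem 1.3 may be taken to be torsion-free and hyperbolic. By a theorem of Ollivier and Wise [14], every finitely presented group $G$ is the quotient of such a group $\tilde G$ by a normal subgroup with Property (T). Statements (i) and (ii) pass to the inverse images of the $G_i$. A group with Property (T) maps trivially to any free group, so $\tilde G$ is large only if $G$ is.
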